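\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\fC}{\mathfrak{C}}

\begin{document}

\title{A short determination of the reflection groups of the quadratic forms $-3x_0^2+x_1^2+\ldots+x_n^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mcleod's theorem that the form $-3x_0^2+x_1^2+\ldots+x_n^2$, $n\ge 2$, is reflective exactly when $n\le 13$, and we recover the Coxeter diagrams of the fundamental polyhedra. One convexity argument on a cycle of length 12 replaces both the search for roots and the enumeration of subdiagrams, in all twelve dimensions at once.
\end{abstract}

\section{Introduction}\label{intro}

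An integral quadratic form of signature $(n,1)$ is called \emph{reflective} if reflections generate a subgroup of finite index in its group of integral automorphisms. Vinberg \cite{vinberg72} introduced an algorithm which constructs a fundamental polyhedron for the reflection subgroup, and a criterion which decides from the Coxeter diagram whether its volume is finite. He applied them to the forms $-\varphi x_0^2+x_1^2+\ldots+x_n^2$ with $\varphi=1,2$, and the work on $\varphi=1$ was continued with Kaplinskaya \cite{vk78}. We refer to \cite{belolipetsky16} for a survey of the subject.

The case $\varphi=3$, which is connected with the arithmetic lattices of minimal covolume \cite{be12}, was settled by Mcleod \cite{mcleod11}. The volumes of his polyhedra were computed by Ratcliffe and Tschantz \cite{rt13}, and larger values of $\varphi$ were treated by Mcleod \cite{mcleod13} and Mark \cite{mark15}. The purpose of this paper is to give a simpler proof of the following result of \cite{mcleod11}.

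\begin{theorem}[Mcleod]\label{main}
The form $-3x_0^2+x_1^2+\ldots+x_n^2$ is reflective for $2\le n\le 13$ and is not reflective for $n\ge 14$. For $2\le n\le 13$, the fundamental polyhedron of the maximal reflection subgroup has the Coxeter diagram described in Table~\ref{diagrams}.
\end{theorem}

The original proof runs Vinberg's algorithm until it has found every face, and then examines the parabolic, Lann\'er and broken-line subdiagrams in each dimension. Both steps grow long, and their later stages are omitted in \cite{mcleod11}. We need neither. Fourteen of the 22 roots in dimension 13 form a basis, and the other eight are multiples of vectors of the dual basis. In this basis, the inequalities defining the polyhedron say that two sequences of coordinates are convex and that certain coordinates are non-negative. It follows in a few lines that every point of the polyhedron is a non-negative combination of sixteen of the roots (Proposition~\ref{key}). This one fact shows that the volume is finite, and it also shows that no mirror has been missed. The polyhedra for $n<13$ are faces of this one. All the calculations can be done by hand.

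Proposition~\ref{key} and its twofold use are the new ingredients, and the others have known sources. The 22 roots are Mcleod's, and the isotropic vector which we use for $n\ge 14$ is the one determined by his subdiagram $2\tilde E_6$. We take these vectors from \cite{mcleod11} but assume nothing about them. The comparison of a chamber with the cone spanned by its roots underlies Nikulin's notion of arithmetic type \cite{nikulin96}. Measuring roots against an isotropic vector, and testing reflectivity by the roots orthogonal to it, go back to Vinberg; compare also Conway \cite{conway83}. Faces of Coxeter polyhedra were used to pass to lower dimensions by Conway and Sloane and by Borcherds (see \cite{borcherds87,allcock06}), and for forms of the present shape by Mark \cite{mark15}. Exhibiting a symmetry of infinite order is a standard way to prove non-reflectivity \cite{belolipetsky16,mark15}.

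Section~\ref{background} fixes the notation and contains two lemmas on isotropic vectors. In Section~\ref{finitevolume} we define the polyhedron in dimension 13 and prove that its volume is finite. In Section~\ref{results} we show that it is fundamental and deduce the theorem for $n\le 13$. Section~\ref{higher} deals with $n\ge 14$.

\section{Background}\label{background}

Let $L_n$ be the lattice with orthogonal basis $v_0,\ldots,v_n$, where $(v_0,v_0)=-3$ and $(v_i,v_i)=1$ for $i>0$. We write $\sum k_iv_i$ as $(k_0;k_1,\ldots,k_n)$, using exponents for repeated entries and omitting final zeros. The \emph{norm} of $x$ is $(x,x)$. Hyperbolic space $\mathbb{H}^n$ is the set of rays in the cone
\[\fC=\{x\in L_n\otimes\mathbb{R} \mid (x,x)<0,\ x_0>0\}.\]
A vector in $\fC$ has negative inner product with every non-zero vector in the closure $\overline{\fC}$. Let $\Theta_n$ be the group of automorphisms of $L_n$ which preserve $\fC$. It has index 2 in the full automorphism group. Let $\Gamma_n$ be the subgroup generated by all the reflections in $\Theta_n$.

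A \emph{root} is a primitive vector $r=(k_0;k_1,\ldots,k_n)\in L_n$ of positive norm such that the reflection
\[R_r x=x-\frac{2(x,r)}{(r,r)}\,r\]
preserves $L_n$. This means that $(r,r)$ divides $6k_0$ and $2k_1,\ldots,2k_n$, so $(r,r)$ divides 6. If 3 divides $(r,r)$, then it divides $k_1,\ldots,k_n$ but not $k_0$, and $(r,r)\equiv -3k_0^2\equiv 6 \pmod 9$. Hence the roots are
\begin{itemize}
\item the vectors of norm 1 or 2, and
\item the vectors of norm 6 with $k_1,\ldots,k_n$ divisible by 3.
\end{itemize}
A root of norm 6 has $3\nmid k_0$, and its inner products with $L_n$ are divisible by 3.

We use the following basic facts about discrete reflection groups \cite{vinberg72,vinberg85}. The mirrors $r^\perp$ form a locally finite family and cut $\mathbb{H}^n$ into closed \emph{cells}, which $\Gamma_n$ permutes simply transitively. So each cell $C$ is a fundamental polyhedron, and $\Theta_n=\Gamma_n\rtimes H$, where $H$ is the stabiliser of $C$. The form is reflective if and only if $H$ is finite. A root $r$ is \emph{positive} if $(r,x)\le 0$ on $C$, and \emph{simple} if in addition its mirror contains a facet of $C$. The inequalities given by the simple roots define $C$. If $s$ is simple, then $s^\perp$ is the only mirror separating $C$ from $R_sC$, so
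\begin{equation}\label{permute}
R_sr \text{ is positive for every positive root } r\ne s.
\end{equation}

In the next two lemmas $u=(u_0;u_1,\ldots,u_n)\in L_n$ is an isotropic vector with $u_0>0$. We say that $z\in\fC$ is \emph{close to $u$} if $-(z,z)>6(z,u)^2$. Replacing $z$ by $z+Mu$, $M>0$, leaves $(z,u)$ unchanged and adds $2M|(z,u)|$ to $-(z,z)$. Thus $z+Mu$ is close to $u$ for all large $M$, and for all $M\ge 0$ if $z$ is already close to $u$.

\begin{lemma}\label{horoball}
If $z$ is close to $u$ and $r$ is a root with $(r,u)<0$, then $(r,z)<0$.
\end{lemma}

\begin{proof}
Otherwise $r$ is orthogonal to $z'=z+Mu$ for some $M\ge 0$. Apply the Cauchy--Schwarz inequality, in the positive definite space $z'^{\perp}$, to $r$ and the projection of $u$. Since $z'$ is close to $u$, this gives the contradiction
\[1\le (r,u)^2\le (r,r)\,\frac{(z',u)^2}{-(z',z')}<1. \qedhere\]
\end{proof}

\begin{lemma}\label{blocks}
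Let $r=(k_0;k_1,\ldots,k_n)$ be a root orthogonal to $u$, and put $t_i=k_i-k_0u_i/u_0$ for $i>0$. Then
\[\sum t_i^2=(r,r),\qquad \sum u_it_i=0.\]
If $(r,r)=6$ and $u_i$ is constant on a set $I$ of $m\ge 4$ positive indices, then $k_i$ is constant on $I$.
\end{lemma}

\begin{proof}
The vector $r-(k_0/u_0)u=(0;t_1,\ldots,t_n)$ is orthogonal to $u$ and has the same norm as $r$. Now let $(r,r)=6$. For $i,j\in I$ the differences $t_i-t_j=k_i-k_j$ are multiples of 3. If they are not all zero, then at least $m-1$ of those with $i<j$ are non-zero. Summing over $I$, we get $6m\ge m\sum t_i^2\ge\sum_{i<j}(t_i-t_j)^2\ge 9(m-1)$, so $m\le 3$.
\end{proof}

\section{A polyhedron of finite volume in dimension 13}\label{finitevolume}

Let $S$ be the set of 22 roots of $L_{13}$ listed in Table~\ref{roots}, with subscripts read modulo 12. Let $S_0\subset S$ consist of the sixteen roots $\alpha_j$, $\beta_j$, $\eps_j$. Put
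\[K=\{x\in L_{13}\otimes\mathbb{R}\mid (x,r)\le 0 \text{ for all } r\in S\},\]
and let $P$ be the corresponding polyhedron in $\mathbb{H}^{13}$.

\begin{table}[ht]
\centering
\caption{\label{roots}The roots in dimension 13.}
\medskip
\begin{tabular}{l|l|c||l|l|c}
root & vector & norm & root & vector & norm\\
\hline
$\alpha_j$, $-4\le j\le 6$ & $v_{j+6}-v_{j+5}$ & 2 & $\gamma_{-4}$ & $(1;3)$ & 6\\
$\alpha_{-5}$ & $(2;2,1^{10})$ & 2 & $\gamma_{-3}$ & $(3;3^2,1^{11})$ & 2\\
$\beta_0$ & $(1;1^5)$ & 2 & $\gamma_{-2}$ & $(8;6^3,3^{10})$ & 6\\
$\beta_6$ & $v_{13}-v_{12}$ & 2 & $\gamma_2$ & $(10;6^7,3^6)$ & 6\\
$\eps_0$ & $(2;1^{13})$ & 1 & $\gamma_3$ & $(5;3^8,1^5)$ & 2\\
$\eps_6$ & $-v_{13}$ & 1 & $\gamma_4$ & $(5;3^9)$ & 6
\end{tabular}
\end{table}

The inner products of a vector $x$ with the roots $\alpha_j$ and $\beta_j$ are the twelve differences $x_{i+1}-x_i$, $1\le i\le 12$, together with
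\[(x,\beta_0)=-3x_0+x_1+\ldots+x_5,\qquad (x,\alpha_{-5})=-6x_0+2x_1+x_2+\ldots+x_{11}.\]
These all vanish only for $x=0$, so the fourteen roots $\alpha_j,\beta_j$ are a basis of $L_{13}\otimes\mathbb{R}$. Substituting the entries of Table~\ref{roots} gives two facts.
\begin{itemize}
\item[(A)] Two distinct basis roots have inner product $-1$ if they are joined in Figure~\ref{cycle}, and $0$ otherwise.
\item[(B)] The root $\gamma_j$ is orthogonal to every basis root except $\alpha_j$, and $\eps_j$ is orthogonal to every basis root except $\beta_j$. The exceptional products are $(\gamma_j,\alpha_j)=-3$ for $j=\pm2,\pm4$, $(\gamma_j,\alpha_j)=-2$ for $j=\pm3$, and $(\eps_j,\beta_j)=-1$.
\end{itemize}

\begin{figure}[ht]
\centering
\caption{\label{cycle}The basis roots. Each black vertex has a dual root in $S$.}
\medskip
\begin{tikzpicture}
\foreach \x in {-5,...,6} {\draw[thick] ({180-30*(\x)}:1.8) -- ({150-30*(\x)}:1.8);}
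\draw[thick] (180:1.8) -- (180:2.9);
\draw[thick] (0:1.8) -- (0:2.9);
\foreach \x in {-5,-1,0,1,5,6} {\filldraw[fill=white] ({180-30*(\x)}:1.8) circle (2pt);}
\foreach \x in {-4,-3,-2,2,3,4} {\filldraw ({180-30*(\x)}:1.8) circle (2pt);}
\foreach \x in {-5,...,6} {\node at ({180-30*(\x)}:1.38) {\scriptsize $\alpha_{\x}$};}
\filldraw (180:2.9) circle (2pt) node[above] {\scriptsize $\beta_0$};
\filldraw (0:2.9) circle (2pt) node[above] {\scriptsize $\beta_6$};
\end{tikzpicture}
\end{figure}

By (A), the symmetries $j\mapsto -j$ and $j\mapsto j+6$ of the figure define linear isometries. By (B), these isometries permute $S$ and $S_0$, so they preserve $K$. Up to these symmetries, the products among the eight remaining roots are $(\gamma_3,\gamma_{-3})=-4$ and those involving $\gamma_{-4}$ or $\eps_6$:
\begin{equation}\label{rest}
\begin{array}{c|rrrrrrrr}
 &\gamma_{-4}&\gamma_{-3}&\gamma_{-2}&\gamma_2&\gamma_3&\gamma_4&\eps_0&\eps_6\\ \hline
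\gamma_{-4}&6&0&-6&-12&-6&-6&-3&0\\
\eps_6&0&-1&-3&-3&-1&0&-1&1
\end{array}
\end{equation}
In particular, distinct roots of $S$ have non-positive inner product.

\begin{proposition}\label{key}
Every $x\in K$ is a linear combination of the roots of $S_0$ with non-negative coefficients.
\end{proposition}

\begin{proof}
Write $x=\sum_j y_j\alpha_j+p_0\beta_0+p_6\beta_6$, and put $p_j=0$ for $j\ne 0,6$. By (B), the inequalities given by the $\gamma_j$ and $\eps_j$ say that
\[y_{\pm2},\ y_{\pm3},\ y_{\pm4},\ p_0,\ p_6\ \ge\ 0.\]
By (A), those given by the $\beta_j$ say that $y_0\ge 2p_0$ and $y_6\ge 2p_6$, and those given by the $\alpha_j$ say that
\begin{equation}\label{convex}
2y_j\le y_{j-1}+y_{j+1}+p_j .
\end{equation}
So only $y_{\pm1}$ and $y_{\pm5}$ can be negative, and if none of them is we are done. The symmetries permute these four transitively, so we may assume that $y_1=-t<0$. Then $y_2\ge0$ and (\ref{convex}) for $j=0$ give
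\[y_2-y_1\ge t,\qquad y_{-1}-y_0\ge (y_0-p_0)-y_1\ge t.\]
By (\ref{convex}), the sequences $y_1,y_2,\ldots,y_6$ and $y_0,y_{-1},\ldots,y_{-6}=y_6$ are convex. Therefore each of them increases by at least $t$ at every step. From this, and from (\ref{convex}) for $j=6$, we obtain
\[y_j\ge(|j|-2)\,t\quad(-5\le j\le 6),\qquad p_6\ge (y_6-y_5)+(y_6-y_{-5})\ge 2t.\]
On the other hand
\[2\eps_0=\sum_{j=-5}^{6}(|j|-2)\,\alpha_j-2\beta_0+2\beta_6,\]
because by (A) and (B) the two sides have the same inner products with the basis. Hence all the coefficients of $x-2t\eps_0$ in the basis are non-negative.
\end{proof}

\begin{corollary}\label{volume}
The cone $K$ lies in $\overline{\fC}$, and $P$ has finite volume.
\end{corollary}

\begin{proof}
Write $x\in K$ as $\sum_{r\in S_0}c_rr$ with $c_r\ge0$. Then $x_0\ge 0$ and $(x,x)=\sum c_r(x,r)\le 0$. Thus $P$ is the convex hull of finitely many points of $\mathbb{H}^{13}$ and its boundary, namely the extreme rays of $K$.
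\end{proof}

\section{Results in dimensions 2 to 13}\label{results}

We first show that no mirror cuts $P$. For this we use the isotropic vector
\[u=(2;1^{12})=\sum_j\alpha_j=\eps_0+\eps_6 .\]
It is orthogonal to the $\alpha_j$ and $\eps_j$, and it satisfies $(u,\beta_j)=-1$ and $(u,\gamma_j)<0$. In particular $u\in K$.

\begin{lemma}\label{cusp}
If $r$ is a root of $L_{13}$ orthogonal to $u$, then $r$ or $-r$ is a non-negative combination of the $\alpha_j$ and $\eps_j$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{blocks}. If $(r,r)=6$, then $k_1=\ldots=k_{12}$, and $(r,u)=0$ gives $k_0=2k_1$. This is impossible, as 3 divides $k_1$ but not $k_0$. So $(r,r)\le2$. If $k_0$ were odd, then $t_1,\ldots,t_{12}$ would lie in $\frac12+\mathbb{Z}$ and give $(r,r)\ge3$. Hence $k_0$ is even, the $t_i$ are integers, and $t_1+\ldots+t_{12}=0$. So up to sign $r=mu+a$, where $m\in\mathbb{Z}$ and either $a=\eps_6$ or $a=v_l-v_i$ with $1\le i<l\le12$. In the second case $a$ is a sum of distinct roots $\alpha_j$. In both cases $a$, $u-a$ and $u$ are non-negative combinations of the $\alpha_j$ and $\eps_j$. So is $r$ if $m\ge0$, and so is $-r=(-m-1)u+(u-a)$ if $m<0$.
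\end{proof}

\begin{proposition}\label{cell}
The polyhedron $P$ is a cell of $\Gamma_{13}$.
\end{proposition}

\begin{proof}
For small $\eta>0$, the vector $z_0=v_0+\eta\sum_{i=1}^{13}(14-i)v_i$ lies in $\fC$ and has negative inner product with every root of $S$. The same holds for $z=z_0+Mu$, where we take $M$ so large that $z$ is close to $u$. By Lemmas~\ref{horoball} and~\ref{cusp}, $z$ lies on no mirror. Let $C$ be the cell containing $z$. The roots of $S$ are positive for $C$, so $C\subset P$. The same two lemmas show that:
\begin{itemize}
\item[($*$)] every positive root $r$ has $(r,u)\le0$, and if $(r,u)=0$ then $r$ is a non-negative combination of the $\alpha_j$ and $\eps_j$.
\end{itemize}

To prove that $P\subset C$, we show that every simple root $s$ of $C$ satisfies $(s,x)\le 0$ on $K$. This is clear if $s\in S$, and it follows from ($*$) if $(s,u)=0$. So let $s\notin S$ and $(s,u)<0$. By Proposition~\ref{key}, it is enough to prove that $(s,r)\le0$ for all $r\in S_0$.

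Suppose that $(s,r)>0$ for some $r\in S_0$. Then $c=2(s,r)/(s,s)$ is a positive integer, and $r'=r-cs$ is a positive root by (\ref{permute}). Hence
\[0\ge(r',u)=(r,u)+c\,|(s,u)|,\qquad\text{while}\quad (r,u)\in\{0,-1\}.\]
This forces $r\in\{\beta_0,\beta_6\}$, $c=1$, $(s,u)=-1$ and $(r',u)=0$. As $(s,u)$ is not divisible by 3, we have $(s,s)\le2$, and so $(r',r)=2-\frac12(s,s)>0$. But by ($*$), $r'$ is a non-negative combination of the $\alpha_j$ and $\eps_j$, all of which have non-positive inner product with $r$. This is a contradiction.
\end{proof}

Now let $2\le n\le13$, and regard $L_n$ as the sublattice of $L_{13}$ spanned by $v_0,\ldots,v_n$. The \emph{truncation} $\bar r\in L_n$ of a vector $r\in L_{13}$ is obtained by deleting its coordinates with index greater than $n$. Let $S^{(n)}$ be the set of those truncations of roots of $S$ which have positive norm. The next proposition gives the first part of Theorem~\ref{main}.

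\begin{proposition}\label{faces}
For $2\le n\le 13$, the polyhedron $P_n=P\cap\mathbb{H}^n$ is a cell of $\Gamma_n$. It has finite volume, its set of simple roots is $S^{(n)}$, and $\Gamma_n$ has finite index in $\Theta_n$.
\end{proposition}

\begin{proof}
Truncation does not increase norms, and if it changes a root of norm 6 then it lowers the norm by at least 9. So $S^{(n)}$ consists of roots of $L_n$. The polyhedron $P_n$ is defined by the inequalities $(x,\bar r)\le0$, $r\in S$. If $(\bar r,\bar r)\le0$, then $\bar r\in\overline{\fC}$ and the inequality holds throughout $\mathbb{H}^n$. Hence $S^{(n)}$ defines $P_n$. The truncation $\bar z_0$ of the vector $z_0$ above satisfies the inequalities of $S^{(n)}$ strictly, so $P_n$ has an interior point. Every root of $L_n$ is a root of $L_{13}$, so by Proposition~\ref{cell} it does not change sign on $P_n$. Therefore $P_n$ is a cell. Its volume is finite because $K\cap(L_n\otimes\mathbb{R})$ is a polyhedral cone in $\overline{\fC}$, by Corollary~\ref{volume}.

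Let $r,s\in S$ be distinct, with $\bar r,\bar s\in S^{(n)}$. By Table~\ref{roots}, the coordinates deleted from $r$ and $s$ are non-negative, so $(\bar r,\bar s)\le(r,s)\le0$. It follows that the orthogonal projection of $\bar z_0$ to $\bar r^\perp$, which lies in $\fC$, has negative inner product with every other root of $S^{(n)}$. So $\bar r$ defines a facet, and $S^{(n)}$ is the set of simple roots.

Finally, the stabiliser of $P_n$ permutes the finite set $S^{(n)}$, which spans $L_n\otimes\mathbb{R}$. The stabiliser is therefore finite.
\end{proof}

It remains to read off the Coxeter diagrams. The non-zero truncations of $\alpha_{-4},\ldots,\alpha_6,\beta_6,\eps_6$ are, in this order,
\[e_i=v_{i+1}-v_i\quad(1\le i<n),\qquad e_n=-v_n.\]
They form a chain of type $B_n$, with the double edge between $e_{n-1}$ and $e_n$. The other members of $S^{(n)}$ are listed in Table~\ref{diagrams}, where each truncation keeps the name of its root. For two roots $r,s$ the number $-(r,s)/\sqrt{(r,r)(s,s)}$ equals $\cos(\pi/m)$ if the facets meet at the angle $\pi/m$, equals 1 if they are parallel, and exceeds 1 if they diverge. We mark these cases $[m]$, $[\infty]$ and $[d]$, and omit right angles. The inner products are those of (A), (B) and (\ref{rest}), less the contribution of the deleted coordinates. For example, when $n=10$ the roots $\alpha_{-5}$ and $\alpha_5$ each lose the term $v_{11}$. Their norms drop to 1 and their product to $-1$, which gives the entry $e_{10}[\infty]$.

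\begin{table}[ht]
\centering
\caption{\label{diagrams}The Coxeter diagram of $P_n$, $2\le n\le 13$. Start from the chain $e_1,\ldots,e_n$ of type $B_n$ and add one vertex for each row which applies to $n$.}
\medskip
\begin{tabular}{c|c|c|l}
root & $n$ & norm & edges to the chain and to earlier rows\\
\hline
$\gamma_{-4}$ & $\ge2$ & 6 & $e_1[6]$\\
\hline
$\beta_0$ & $4$ & 1 & $e_4[\infty]$\\
 & $5$ & 2 & $e_5[4]$\\
 & $\ge6$ & 2 & $e_5[3]$\\
\hline
$\gamma_4$ & $9$ & 6 & $e_9[d]$, $\gamma_{-4}[\infty]$\\
 & $\ge10$ & 6 & $e_9[6]$, $\gamma_{-4}[\infty]$\\
\hline
$\alpha_{-5}$ & $10$ & 1 & $e_1[4]$, $e_{10}[\infty]$\\
 & $11$ & 2 & $e_1[3]$, $e_{11}[4]$\\
 & $\ge12$ & 2 & $e_1[3]$, $e_{11}[3]$\\
\hline
$\gamma_{-3}$ & $12$ & 1 & $e_2[d]$, $e_{12}[\infty]$, $\gamma_4[d]$\\
 & $13$ & 2 & $e_2[\infty]$, $e_{13}[4]$, $\gamma_4[d]$\\
\hline
$\gamma_3$ & $12$ & 1 & $e_8[d]$, $e_{12}[\infty]$, $\gamma_{-4}[d]$, $\gamma_{-3}[d]$\\
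 & $13$ & 2 & $e_8[\infty]$, $e_{13}[4]$, $\gamma_{-4}[d]$, $\gamma_{-3}[d]$\\
\hline
$\eps_0$ & $13$ & 1 & $e_{13}[\infty]$, $\beta_0[4]$, $\gamma_{\pm3}[4]$, $\gamma_{\pm4}[d]$\\
\hline
$\gamma_{-2}$ & $13$ & 6 & $e_3[6]$, $e_{13}[d]$, $\gamma_{-4}[\infty]$, $\gamma_4[d]$, $\gamma_3[d]$\\
\hline
$\gamma_2$ & $13$ & 6 & $e_7[6]$, $e_{13}[d]$, $\gamma_{-4}[d]$, $\gamma_4[\infty]$, $\gamma_{-3}[d]$, $\gamma_{-2}[\infty]$
\end{tabular}
\end{table}

These are the roots of \cite[Table~2]{mcleod11} and the diagrams of \cite[Figures~1 and~2]{mcleod11}, apart from one misprint. In the arXiv version of that paper, the edge joining $e_{11}$ to $e_{12}$ for $n=12$ is drawn single, although these two roots give the angle $\pi/4$.

\section{Non-reflectivity in higher dimensions}\label{higher}

Let $n\ge14$. In this section we put
\[u=(4;3^2,2^6,1^6),\qquad w=(1;0^2,1^6),\]
so that $(u,u)=(u,w)=0$ and $(w,w)=3$.

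\begin{lemma}\label{missing}
Every root of $L_n$ orthogonal to $u$ is orthogonal to $w$.
\end{lemma}

\begin{proof}
Let $r$ be such a root, and use the notation of Lemma~\ref{blocks}. If $(r,r)=6$, then $k_3=\ldots=k_8$ and $k_9=\ldots=k_{14}$, and $(r,u)=0$ becomes $4k_0=k_1+k_2+4k_3+2k_9$. This is impossible, as the right side is divisible by 3 and the left is not. Hence $\sum t_i^2\le2$.

Since $(u,w)=0$, we have $(r,w)=t_3+\ldots+t_8$, which is the sum $\sigma$ of those $t_i$ for which $u_i=2$. Changing the sign of $r$ if necessary, we are in one of three cases.
\begin{enumerate}
\item $k_0\equiv0\pmod4$. The $t_i$ are integers, so at most two are non-zero, and these are $\pm1$. As $\sum u_it_i=0$, either they occur where $u_i=0$, or they have opposite signs and occur at equal values of $u_i$. In both cases $\sigma=0$.
\item $k_0\equiv2\pmod4$. The eight $t_i$ with $u_i$ odd lie in $\frac12+\mathbb{Z}$ and contribute at least 2 to $\sum t_i^2$. So the other $t_i$ vanish, and $\sigma=0$.
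\item $k_0\equiv1\pmod4$. Now $t_i\equiv-u_i/4\pmod1$, so $\sum t_i^2\ge\frac2{16}+\frac64+\frac6{16}=2$. Equality forces $t_1=t_2=\frac14$ and $t_9=\ldots=t_{14}=-\frac14$. Then $0=\sum u_it_i=\frac32+2\sigma-\frac32$, and again $\sigma=0$. \qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{nonreflective}
For $n\ge14$, the group $\Gamma_n$ has infinite index in $\Theta_n$.
\end{proposition}

\begin{proof}
Consider the Eichler transformation
\[Tx=x+2(x,u)\,w-\bigl(2(x,w)+6(x,u)\bigr)\,u .\]
It maps $L_n$ into itself and fixes $u$, and expanding $(Tx,Tx)$ shows that it preserves the form. Thus $T\in\Theta_n$. It has infinite order, since $T^kx\equiv x+2k(x,u)w$ modulo $\mathbb{R}u$.

Choose $z$ close to $u$ and on no mirror. Then $Tz$ is also close to $u$. Let $r$ be a root. If $(r,u)\ne0$, then $(r,z)$ and $(r,Tz)$ have the same sign by Lemma~\ref{horoball}. If $(r,u)=0$, then $Tr=r$ by Lemma~\ref{missing}, so $(r,Tz)=(r,z)$. Hence no mirror separates $z$ from $Tz$, and the cell containing $z$ is preserved by $T$. Its stabiliser $H\cong\Theta_n/\Gamma_n$ is therefore infinite.
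\end{proof}

Propositions~\ref{faces} and~\ref{nonreflective}, together with Table~\ref{diagrams}, prove Theorem~\ref{main}.

\end{document}
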